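\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Sharp forms of the Erd\H os primitive set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lichtman proved that among primitive sets $A$, the sum $f(A)=\sum_{a\in A}1/(a\log a)$ is largest for the primes. We show that this remains true when every composite term is multiplied by $1.4295\cdots$, and that this constant is best possible.

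We also determine, for every $k$, the supremum of $f$ over primitive sets whose members have at least $k$ prime factors, and, for every $r$, its supremum over sets with no divisibility chain of length $r+1$. In particular, the original Banks--Martin conjecture, with the prime $2$ allowed, holds exactly for $k\le3$.
\end{abstract}

\maketitle

\section{Introduction}

Call a set $A\subset\Z_{>1}$ {\it primitive} if it is an antichain for divisibility. The basic examples are the set $\cP$ of primes and, more generally, the levels $\N_k=\{n:\Omega(n)=k\}$, where $\Omega$ counts prime factors with multiplicity. In 1935 Erd\H os \cite{Erdos} showed that
\[
f(A):=\sum_{a\in A}\frac1{a\log a}
\]
is bounded on primitive sets, and he later conjectured that $f(A)\le f(\cP)$. After the bounds $1.84$ of Erd\H os and Zhang \cite{EZ} and $e^\gamma$ of Lichtman and Pomerance \cite{LP}, the conjecture was proved by Lichtman \cite{L}. In 2026 Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao \cite{ABL} gave a second proof, using Markov chains with von Mangoldt weights. They also showed that $f(A)\le 1+O(1/\log x)$ for primitive $A\subset[x,\infty)$.

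Our results are expressed through the sums $f_k:=f(\N_k)$. By \cite[\S\S1--3]{Lalmost} we have $f_k\to1$, and
\begin{equation}\label{eq:fk}
\begin{gathered}
f_1=1.636616\cdots,\quad f_2=1.144816\cdots,\quad f_3=1.030835\cdots,\\
f_4=.997342\cdots,\quad f_5=.988882\cdots,\quad f_6=.988753\cdots,\\
f_6<f_7<\cdots<f_{18},\qquad .9999<f_{18}<1.
\end{gathered}
\end{equation}
Gorodetsky, Lichtman and Wong \cite{GLW} found the asymptotic size of $1-f_k$, and Padhi \cite{Padhi} recently proved $f_k<f_{k+1}$ for all $k\ge6$.

We first show that the primes remain optimal when composite numbers are given substantially more weight.

\begin{theorem}\label{thm:main}
Let $\theta=f_1/f_2=1.4295\cdots$. For any primitive set $A$,
\[
f(A\cap\cP)+\theta\,f(A\setminus\cP)\ \le\ f(\cP).
\]
\end{theorem}

Equality holds both for $A=\cP$ and for $A=\N_2$, so $\theta$ cannot be increased. The theorem of \cite{L} is the same inequality with $1$ in place of $\theta$.

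Next we relax primitivity. A set with no divisibility chain of length $r+1$ is a union of $r$ primitive sets, so its sum is at most $1.6366\cdots\times r$, as remarked in \cite[\S1]{ABL}. We find the best bound for every $r$.

\begin{theorem}\label{thm:chains}
If $A\subset\Z_{>1}$ contains no $r+1$ distinct elements $a_0\mid a_1\mid\cdots\mid a_r$, then
\[
f(A)\ \le\ \sum_{k=1}^r\max(f_k,1).
\]
This is best possible for every $r\ge1$. For $r\ge3$ the right side equals $r+.8122\cdots$.
\end{theorem}

Both results rest on a problem of Banks and Martin \cite{BM}. For a set of primes $\cQ$, let $A(\cQ)$ be the set of members of $A$ with all prime factors in $\cQ$. They conjectured that
\begin{equation}\label{eq:BM}
f(A(\cQ))\le f(\N_k(\cQ))
\end{equation}
for every $\cQ$ and every primitive $A\subset\N_{\ge k}:=\{n:\Omega(n)\ge k\}$. This is false in general \cite{Lalmost}, but it was proved in \cite{ABL} when $2\notin\cQ$. For $\cQ=\cP$ and $k=2$, the single case $A=\N_3$ is a theorem of Bayless, Kinlaw and Klyve \cite{BKK}. Write $\partial_kA$ for the set of $n\in\N_k$ dividing some member of $A$.

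\begin{theorem}\label{thm:BM}
Let $A\subset\N_{\ge k}$ be primitive.
\begin{enumerate}
\item[(i)] If $1\le k\le3$ then $f(A)\le f(\partial_kA)$. In particular \eqref{eq:BM} holds for every $\cQ$.
\item[(ii)] If $k\ge4$ then $f(A)\le1$.
\end{enumerate}
Hence for every $k\ge1$, the supremum of $f$ over primitive subsets of $\N_{\ge k}$ is $\max(f_k,1)$.
\end{theorem}

Since $f_k<1$ for $k\ge4$, the conjecture \eqref{eq:BM} is true precisely for $k\le3$. Part (ii) reaches the Erd\H os--S\'ark\"ozy--Szemer\'edi bound $1$ with no error term, and it fails for $k=3$.

\subsection*{Notation}
The letter $p$ denotes a prime, $v_p(n)$ is the exponent of $p$ in $n$, and $f(n)=1/(n\log n)$. Let $\nabla_kA$ be the set of $n\in\N_k$ divisible by some member of $A$. Throughout $u>0$ and $s=1+u$, and derivatives are taken in $u$. Put
\[
h_k(u)=\sum_{n\in\N_k}n^{-s},\qquad z_k=\frac{h_k}{h_{k+1}},\qquad L_k=-\frac{h_k'}{h_k},\qquad \lambda_k=-\frac{h_{k+1}'}{h_k}.
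\]
Let $\pi_k$ be the probability measure $n^{-s}/h_k$ on $\N_k$, with expectation $\E_k$. Thus $L_k=\E_k\log n$ and $L_{k+1}=\lambda_kz_k$.

\subsection{Proof outline of Theorem \ref{thm:BM}}
Since $f(n)=\int_0^\infty n^{-s}\dd u$, the weight $f$ on $\N_k$ is the mixture of the measures $\pi_k$ with density $h_k(u)$. As in \cite{ABL}, we move mass between levels along divisibility. The difficulty is that almost no mass may be wasted, because $1-f_4<.003$ and $f_k\to1$.

The new ingredient is an exact coupling of $\pi_k$ with the measure $\pi_{k+1}$ biased by $\log n$ (Lemma \ref{lem:couple}). It reduces the problem to one dimension. Think of $u$ as time, and of mass as waiting in a queue at level $k+1$ until it is passed to level $k$. Such a schedule can be realized by divisibility provided the queue is never too long compared with the rate of service (Proposition \ref{prop:transfer}). We serve at the rate $h_k$, and faster only when forced to. The estimates of Section \ref{sec:est} show that the forced extra service never exhausts the available mass. This handles the levels up to $18$. Higher levels are treated by modifying the von Mangoldt chain of \cite{ABL}.

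\section{Preliminaries on couplings}

\begin{definition}
Let $\ell$ be completely additive, with $\ell(p)$ positive and nondecreasing, and write $g_p=\ell(p)p^{-s}$. We call $\ell$ {\it $k$-admissible} at $s$ if
\[
\min(g_2,g_3)\ge g_5\ge g_7\ge\cdots\qquad\text{and}\qquad kg_3\le(k+1)g_2.
\]
\end{definition}

Admissibility is preserved on decreasing $k$, increasing $s$, or adding a nonnegative multiple of $\Omega$ to $\ell$. The function $\ell=\Omega$ is always admissible. In that case the next lemma is the normalized matching theorem of Harper \cite{Harper} and Hsieh--Kleitman \cite{HK} for geometric weights, and we follow their idea of slicing along one coordinate.

\begin{lemma}\label{lem:couple}
Let $\ell$ be $k$-admissible at $s$, and let $\cQ$ be a nonempty set of primes. There are random $n\in\N_k(\cQ)$ and $m\in\N_{k+1}(\cQ)$, with laws proportional to $n^{-s}$ and $\ell(m)m^{-s}$, such that $n\mid m$.
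\end{lemma}

\begin{proof}
By tightness we may assume $\cQ$ is finite. We induct on $|\cQ|$, the case of one prime being trivial. Give each $m$ the demand $\ell(m)m^{-s}$ and each $n$ the supply $\lambda n^{-s}$, with $\lambda$ chosen so that the totals agree. We seek a nonnegative flow along divisibility matching supply to demand.

Let $p=\max\cQ$ and $\cQ'=\cQ\setminus\{p\}$. Let $H_t$ and $\E_t'$ be the analogues of $h_t$ and $\E_t$ for $\cQ'$. The inductive hypothesis for $\Omega$ gives
\begin{equation}\label{eq:incr}
\min_{q\in\cQ'}\phi(q)\le\E'_{t+1}\phi-\E'_t\phi\le\max_{q\in\cQ'}\phi(q)
\end{equation}
for completely additive $\phi$. It also shows that $H_t/H_{t+1}$ is nondecreasing in $t$, since $q^{-s}H_t/H_{t+1}$ is the probability of divisibility by $q\in\cQ'$ at level $t+1$.

The slice $v_p=j$ has supply $\lambda a_j$ and demand $b_j$, where
\[
a_j=p^{-js}H_{k-j},\qquad b_j=p^{-js}H_{k+1-j}\big(j\ell(p)+\E'_{k+1-j}\ell\big),
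\]
and $a_{k+1}=0$. The flow from slice $j$ to slice $j+1$ must be $\Gamma_j=\sum_{i\le j}(\lambda a_i-b_i)$. By the previous paragraph $b_j/a_j$ is nondecreasing. As $\Gamma_{k+1}=0$, it follows that $\Gamma_j\ge0$.

For an upper bound, consider the flow sending $(1+v_q(n))g_qn^{-s}$ from $n$ to $nq$, for each $q\in\cQ$. It meets every demand exactly, and uses the supply $R(n)n^{-s}$, where $R(n)=\sum_{q\in\cQ}(1+v_q(n))g_q$. Let $R_j$ be the mean of $R$ on slice $j$. Then $\lambda$ is the average of the $R_j$ with weights $a_j$, and
\begin{equation}\label{eq:Gamma}
\Gamma_j=(j+1)g_pa_j+\sum_{i\le j}(\lambda-R_i)a_i.
\end{equation}

Suppose first that $g_p\le g_q$ for all $q\in\cQ$. Then $R_j$ is nonincreasing by \eqref{eq:incr}, so $\Gamma_j\le(j+1)g_pa_j$. Send $\Gamma_jn^{-s}/a_j$ from each $n$ in slice $j$ to $np$. This meets the demand at $p^{k+1}$. For $j\le k$, the remaining demand at $m=p^jm'$ in slice $j$ is $(\ell(m')+C_j)m^{-s}$, where $C_0=0$ and
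\[
C_j=j\ell(p)-p^s\Gamma_{j-1}/a_{j-1}\ge0\qquad(j\ge1).
\]
The remaining supply in the slice is proportional to $n^{-s}$ and has the same total. We finish by applying the inductive hypothesis at level $k-j$ to $\ell+C_j\Omega/(k+1-j)$.

Otherwise $\cQ=\{2,3\}$ and $g_3>g_2$. Each slice is now a single point on each level, so we need only $\lambda a_j-\Gamma_j\ge0$. By \eqref{eq:Gamma},
\[
\lambda a_j-\Gamma_j=(k-j+1)g_2a_j-\sum_{i=j}^k(R_i-\lambda)a_i.
\]
This is nonnegative, since $a_i\le a_j$ and $R_i-\lambda\le k(g_3-g_2)\le g_2$.
\end{proof}

In particular \eqref{eq:incr} holds for any set of primes, with infimum and supremum. We record that
\begin{equation}\label{eq:z}
z_k\le z_{k+1}\le2^s,\qquad 2^{-s}z_k\text{ is nondecreasing in }u,\qquad z_k\to0\text{ as }u\to0.
\end{equation}
The second claim holds because $z_k'/z_k=L_{k+1}-L_k\ge\log2$, and the third because $(k+1)h_{k+1}\ge h_1h_k$.

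For $3\le k\le17$ we shall use $\ell(p)=\log p+c_k(u)$. We take $c_k(u)=-.36$ for $u>1$. For $u\le1$ we take $c_k(u)=0$, except that for $k\le5$ we use the values
\[
\begin{array}{c|ccccc}
u&I_1=(.1,.2]&I_2=(.2,.3]&I_3=(.3,.5]&I_4=(.5,.7]&I_5=(.7,1]\\ \hline
c_k(u)&-.16&-.23&-.29&-.35&-.40
\end{array}
\]
These choices are $k$-admissible. It suffices to check, at each left endpoint, that $\log3+c_k\ge1/s$, $g_5\le g_2$ and $kg_3\le(k+1)g_2$. The last condition at $s=1$ is the reason for the limit $k\le17$. Define the {\it capacity}
\[
\kappa_k(u)=\frac{h_k}{L_{k+1}+(k+1)c_k}=\frac{h_{k+1}}{\lambda_k+(k+1)c_k/z_k}.
\]

\begin{proposition}\label{prop:transfer}
Let $3\le k\le17$, and let $M_k,M_{k+1}$ be measures on $(0,\infty)$ of the same finite mass. Put $\psi(u)=M_{k+1}(0,u]-M_k(0,u]$. Suppose that $\psi\ge0$ and $(\psi/\kappa_k)h_k\dd u\le{\rm d}M_k$. Then for every divisor-closed set $D$,
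\[
\int\pi_{k+1}(D)\dd M_{k+1}\le\int\pi_k(D)\dd M_k.
\]
\end{proposition}

\begin{proof}
We may assume $D$ is finite. Let $\phi_j(u)=\pi_j(D)$ and $L=\E_{k+1}\ell=h_k/\kappa_k$. Lemma \ref{lem:couple} gives $\phi_{k+1}\le\phi_k$, and
\[
L\phi_{k+1}-\phi_{k+1}'=\E_{k+1}(\ell1_D)\le L\phi_k.
\]
Since $\psi$ vanishes at $0$ and $\infty$, integration by parts yields
\[
\int\phi_{k+1}\dd(M_{k+1}-M_k)=-\int\phi_{k+1}'\psi\dd u\le\int(\phi_k-\phi_{k+1})L\psi\dd u\le\int(\phi_k-\phi_{k+1})\dd M_k.\qedhere
\]
\end{proof}

We apply such inequalities through Sperner's classical shifting argument.

\begin{lemma}\label{lem:shift}
Let $w\ge0$ be a weight on $\N_k\cup\cdots\cup\N_K$ such that $w(D\cap\N_{j+1})\le w(D\cap\N_j)$ for all divisor-closed $D$ and $k\le j<K$. Then any primitive $A\subset\N_k\cup\cdots\cup\N_K$ has $w(A)\le w(\partial_kA)$. If all levels have the same finite weight, then also $w(A)\le w(\nabla_KA)$.
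\end{lemma}

\begin{proof}
Replace the members of $A$ on its highest level by all their divisors one level down. These are not in $A$, the new set is primitive, and the weight does not decrease. Iterating gives the first claim. For the second, take complements in the hypothesis and shift upwards in the same way.
\end{proof}

\section{Explicit estimates}\label{sec:est}

From now on $g_p=p^{-s}\log p$. Expanding $\log m=\sum_pv_p(m)\log p$ gives $\lambda_k=\sum_pg_p(1+\E_kv_p)$. Thus
\[
\lambda_k=\frac1u+e_k,\qquad\text{where}\quad e_k=G_k-d,\quad G_k=\sum_pg_p\E_kv_p,\quad d=\frac1u-\sum_pg_p.
\]
By \eqref{eq:incr},
\begin{equation}\label{eq:ek}
0\le e_{k+1}-e_k\le\max_pg_p<.367.
\end{equation}

Write $d=d_0+d_1$, with $d_0=1/u+\zeta'(s)/\zeta(s)$ and $d_1=\sum_p\sum_{j\ge2}p^{-js}\log p$. The Hadamard product gives
\[
d_0'=-\sum_{n\ge1}(s+2n)^{-2}-\sum_\rho(s-\rho)^{-2},
\]
where the nontrivial zeros satisfy $|\Im\rho|>14$ and $\sum_\rho|\Im\rho|^{-2}<.047$. For $s\le3$ the trivial zeros dominate, both here and in $d_0''$. Hence $d_0$ and $d$ are decreasing and convex for $u\le2$. As $d_0(0)=\gamma$ and $d_0<1/u$, we have $d_0\le\gamma$ everywhere. Integrating recovers the known bound $\zeta(s)\le e^{\gamma u}/u$. So with $\beta=\gamma+\log2$,
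\begin{equation}\label{eq:zetaodd}
\zeta_o(s):=(1-2^{-s})\zeta(s)\le e^{\beta u}/(2u).
\end{equation}

Let $\tau_3=7/6$, and $\tau_p=\log p$ for $p\ne3$. Let $\mu(u)$ be the mean of $\tau_p$ with weights $p^{-2s}\log p$. Since $\tau_p$ increases with $p$, the function $\mu$ is decreasing.

\begin{lemma}\label{lem:G}
We have $-G_k'\le\mu G_k$.
\end{lemma}

\begin{proof}
We have $-G_k'=\sum_pg_p(\log p)\E_kv_p+{\rm Cov}(\sum_pg_pv_p,\log n)$. Conditional on $\sum_{q\le p}v_q=t$, the mean of $\log n$ is nonincreasing in $t$, by \eqref{eq:incr} applied to the primes up to $p$ and to those above $p$. So ${\rm Cov}(\sum_{q\le p}v_q,\log n)\le0$.

The sequence $g_p$ becomes nonincreasing once $g_3$ is lowered by $\epsilon=\max(g_3-g_2,0)\le.054g_3$. By partial summation, the covariance above is therefore at most $\epsilon\,{\rm Cov}(v_3,\log n)=-\epsilon(\E_kv_3)'$. Now
\begin{equation}\label{eq:vp}
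\E_kv_p=\sum_{j\ge1}(2/p)^{js}\,\pi_k(2^j\mid n),
\end{equation}
and $\pi_k(2^j\mid n)$ is nonincreasing in $j$ and, by \eqref{eq:z}, nondecreasing in $u$. Hence $-(\E_kv_3)'\le3\log(3/2)\E_kv_3$, and so $-G_k'\le\sum_p\tau_pg_p\E_kv_p$. Since $p^s\E_kv_p$ is nonincreasing in $p$, Chebyshev's sum inequality completes the proof.
\end{proof}

We need a few numerical values. With $P(s)=\sum_pp^{-s}=\log\zeta(s)-\sum_{j\ge2}P(js)/j$, they follow from
\[
kh_k=\sum_{j=1}^kP(js)h_{k-j},\qquad G_kh_k=\sum_{j=2}^{k+1}h_{k+1-j}\sum_p\frac{\log p}{p^{js}}.
\]
Below, $\mu$ is rounded up, and the other entries are given to within one unit in the last place.
\[
\begin{array}{c|ccc|cccc|ccc}
u&d&|d'|&\mu&G_3&G_4&G_5&G_6&h_3&h_4&h_5\\ \hline
.1&1.120&1.767&1.35&.590&.827&1.084&1.357&1.995&1.358&.8129\\
.2&.969&1.284&1.23&.635&.886&1.152&1.429&.8490&.4714&.2381\\
.3&.858&.971&1.14&.634&.880&1.138&1.405&.4700&.2275&.1023\\
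.5&.704&.605&1.02&.588&.813&1.045&1.282&.1938&.07612&.02845\\
.7&.605&.411&.94&.529&.729&.934&1.143&.09557&.03150&.01003\\
1&.507&.258&.87&.443&.608&.777&.948&.03852&.01001&.002545
\end{array}
\]
In addition $\mu(0)<1.53$, $e_5(.01)<-.63$ and $h_5(.01)>15.9$. At $u=.1$ we have $d_1>.56$, $|d_1'|>2.82d_1$ and $|d_0'|>.177$.

\begin{lemma}\label{lem:e}
On $(0,.1]$ we have $e_k'\ge-1.53e_k$ and $e_k\le C_k$, where
\[
C_3=-.52,\quad C_4=-.29,\quad C_5=-.03,\quad C_k=.28+.367(k-6)\quad(k\ge6).
\]
On $(.1,1]$ we have the following bounds.
\[
\begin{array}{c|ccccc}
&I_1&I_2&I_3&I_4&I_5\\ \hline
e_3\le&0&0&0&0&.01\\
e_4\in&[-.31,0]&[-.10,.05]&[-.01,.20]&[0,.21]&[0,.23]\\
e_5\in&[-.05,.23]&[0,.34]&[0,.50]&[0,.47]&[0,.45]\\
e_6\ge&.21&.40&.41&.43&.35
\end{array}
\]
\end{lemma}

\begin{proof}
Since $d_1$ is log-convex and $d_0$ is convex, on $(0,.1]$ we have
\[
|d'|-1.53d\ge1.29d_1+.177-1.53\gamma>0.
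\]
So Lemma \ref{lem:G} gives $e_k'\ge-1.53e_k$. That is, $e^{1.53u}e_k$ is nondecreasing. The bounds $C_k$ now follow from the row $u=.1$ and \eqref{eq:ek}.

Next consider an interval $I_i=(a,b]$ of length $\Delta$, and let $\mu$ be the tabulated value at $a$. By Lemma \ref{lem:G},
\[
G_k(a)e^{-\mu(u-a)}\le G_k(u)\le G_k(b)e^{\mu(b-u)}.
\]
The left side lies above its tangent at $b$, while $d$ lies between its tangent at $b$ and its chord. Hence
\begin{align*}
e_k(u)&\ge\min\big\{G_k(a)e^{-\mu\Delta}(1+\mu\Delta)-d(a),\ G_k(a)e^{-\mu\Delta}-d(b)\big\},\\
e_k(u)&\le\max\big\{e_k(b),\ G_k(b)e^{\mu\Delta}-d(b)-\Delta|d'(b)|\big\}.
\end{align*}
Inserting the tabulated values gives the result.
\end{proof}

Define $T_k(u)=\int_u^\infty(h_k-h_{k+1})\dd v$. Since $(uh_{k+1})'=h_{k+1}-h_k-ue_kh_k$,
\begin{equation}\label{eq:J}
J_k(u):=T_k-uh_{k+1}=-\int_u^\infty ve_kh_k\dd v=f_k-f_{k+1}+\int_0^uve_kh_k\dd v.
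\end{equation}
Also $\int_u^\infty h_k\dd v=h_k\E_k(1/\log n)$, so by Jensen's inequality
\begin{equation}\label{eq:tail}
\frac{h_k}{L_k}\le\int_u^\infty h_k\dd v\le\frac{h_k}{k\log2}.
\end{equation}
At $u=.1$ and for $k=3,4,5$, we have $L_k\le10z_{k-1}$ and $T_k\ge(1-1/z_k)h_k/L_k$. With \eqref{eq:z} and the table, this gives
\begin{equation}\label{eq:Tlower}
T_3(.1)>.04,\qquad T_4(.1)>.03,\qquad T_5(.1)>.019.
\end{equation}

The main estimate of this section compares $T_k$ with the capacity.

\begin{proposition}\label{prop:cap}
We have $T_k(u)\le\kappa_k(u)$ for all $u>0$ if $6\le k\le17$, for $u\ge.01$ if $k=5$, and for $u>.1$ if $k=4$.
\end{proposition}

\begin{proof}
{\it The range $u>1$.} By \eqref{eq:vp}, for $k\ge4$,
\[
\E_{k+1}\ell\le(k+1)(\log2-.36)+\sum_{p>2}\frac{\log(p/2)}{(p/2)^2-1}<\frac{k+1}3+1<k\log2.
\]
So $T_k\le h_k/(k\log2)\le\kappa_k$ by \eqref{eq:tail}.

{\it The range $u\le1$, $k\ge6$.} Here $\kappa_k=h_{k+1}/\lambda_k$. We begin at $u=1$, where $\lambda_k>1.43$. By log-convexity of $\sum_pg_p$, Lemma \ref{lem:G} and Jensen's inequality, for $t\ge0$ we have
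\[
\lambda_k(1+t)\ge(1-d(1))e^{-1.51t}+G_k(1)e^{-.87t}\ge\lambda_k(1)e^{-1.09t}.
\]
Integrating the derivative of $(t+1/\lambda_k(1))h_{k+1}(1+t)$, we obtain
\[
\kappa_k(1)-T_k(1)\ge\int_0^\infty\phi(t)h_k(1+t)\dd t,\qquad\phi(t)=(1+1.43t)e^{-1.09t}-1.
\]
The function $\phi$ changes sign once, from positive to negative, and $64^th_k(1+t)$ is decreasing. Since $\int_0^\infty\phi(t)64^{-t}\dd t>.001$, we conclude that $T_k(1)\le\kappa_k(1)$.

Next, $(\kappa_k-T_k)'=h_{k+1}(-\lambda_k'/\lambda_k^2-1)$, which is nonpositive whenever
\begin{equation}\label{eq:ric}
e_k'+2e_k/u+e_k^2\ge0.
\end{equation}
By Lemma \ref{lem:G}, the left side is at least $e_k(2/u-\mu)+e_k^2-(\mu d-|d'|)$. On each $I_i$, endpoint values give $\mu d-|d'|<.38$, while $e_k\ge e_6$ gives $e_k(2/u-\mu)+e_k^2>.49$. So \eqref{eq:ric} holds on $(.1,1]$. By Lemma \ref{lem:e}, the set of $u\le.1$ with $e_k\ge0$ is an interval ending at $.1$, and \eqref{eq:ric} holds there as well. Thus $T_k\le\kappa_k$ on both ranges. For the remaining $u$ we have $e_k<0$ throughout $(0,u]$. Then \eqref{eq:J} and $f_k<f_{k+1}$ give $T_k\le uh_{k+1}\le\kappa_k$.

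{\it The range $.01\le u\le.1$, $k=5$.} By Lemma \ref{lem:e}, $e_5<0$ on $(0,.1]$ and $e_5<-.63$ on $(0,.01]$. So $J_5\le.00013-.63\cdot15.9\cdot(.01)^2/2<0$, and again $T_5\le uh_6\le\kappa_5$.

{\it The range $.1<u\le1$, $k=4,5$.} Put $y_k=(k+1)|c_k|/z_k-e_k$. Then $\kappa_k=uh_{k+1}/(1-uy_k)$, so it suffices to show
\begin{equation}\label{eq:goal}
J_k\le u^2h_{k+1}y_k.
\end{equation}
The derivative of $u^2h_5$ has the sign of $2-(1+ue_4)z_4$, which is positive on $I_1$ and negative on $(.3,1]$. Hence $u^2h_5$ is at least $.0081$ on $I_1$ and at least $.0025$ on $(.3,1]$. On $I_2$ it is at least $.04h_5(.3)>.004$. By \eqref{eq:tail}, using $h_6\ge h_5/4$ and $L_6\le4\lambda_5$ at $u=1$, we have $J_4(1)<.0005$ and $J_5(1)<0$.

Let $k=5$. On $(.2,1]$ we have $J_5\le0\le y_5$, by Lemma \ref{lem:e} and $z_5\le2^s$. On $I_1$ we have $J_5\le.05\cdot.015\cdot.813<.00062$, while $u^2h_6y_5\ge.0081\cdot2^{-1.2}\cdot.187>.00065$.

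Let $k=4$. Bounding $h_4$ by its chords, the integrals of $vh_4$ over $I_1,I_2,I_3$ are at most $.013$, $.0086$, $.0117$. So on $(.3,1]$ we have $J_4\le.00062$ and $y_4\ge.27$, and on $I_2$ we have $J_4\le.0015$ and $y_4\ge.41$. Both cases give \eqref{eq:goal}. Finally, on $I_1$ we have $z_4<2$ and
\[
e_4'\ge-1.35e^{.135}G_4(.2)+|d'(.2)|>-.1.
\]
Writing $x=-e_4(u)\in[0,.31]$, we conclude
\[
J_4(u)\le.0015+.013(x+.01)\le.0081(x+.4)\le u^2h_5y_4.\qedhere
\]
\end{proof}

\section{Primitive sets}

\subsection{Levels up to 18}
Take $\eta\in\{0,12.5\}$. Let $M_{18}$ have density $(1+\eta u)h_{18}$ on $(0,.1]$, an atom of mass $\eta h_{18}(.1)/60$ at $.1$, and density $h_{18}$ beyond. Denote its total mass by $W$.

Separating powers of $2$ and using \eqref{eq:zetaodd}, for $u\le.1$ we have
\[
h_{18}\le1.8^{-18}\prod_{p>2}(1-1.8p^{-s})^{-1}\le1.8^{-18}\zeta_o(s)^{1.8}\prod_{p>2}\frac{(1-1/p)^2}{1-2/p}\le1.4\cdot10^{-5}u^{-1.8},
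\]
the last product being less than $1.515$. Hence $.9999<f_{18}\le W<1.001$.

\begin{proposition}\label{prop:weights}
There is a weight $w$ on $\N_3\cup\cdots\cup\N_{18}$ satisfying the hypothesis of Lemma \ref{lem:shift}, with mass $W$ on each level, such that $w\le f$ on $\N_3$, $w\ge f$ on the other levels, and $w=\int\pi_{18}\dd M_{18}$ on $\N_{18}$.
\end{proposition}

\begin{proof}
We construct measures $M_k$ of mass $W$ to which Proposition \ref{prop:transfer} applies, and take $w=\int\pi_k\dd M_k$ on $\N_k$.

{\it Step 1: the queues.} On $(0,.1]$ put $\alpha_{18}=1+\eta u$. For $k=17,\ldots,3$ in turn, solve
\[
\psi_k'=\alpha_{k+1}h_{k+1}-\alpha_kh_k,\qquad\alpha_k=\max(1,\psi_k/\kappa_k),\qquad\psi_k(0+)=0.
\]
To obtain a solution, start from $\psi_k(\epsilon)=0$ and let $\epsilon\to0$. Since $h_{k+1}>h_k$ near $0$, these solutions increase as $\epsilon$ decreases, and they are bounded above by $\int_0^u\alpha_{k+1}h_{k+1}\dd v$.

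In this range $\kappa_k=h_{k+1}/\lambda_k$, so
\[
(\psi_k/h_{k+1})'=\alpha_{k+1}-z_k(\alpha_k-\psi_k/\kappa_k)\le\alpha_{k+1}.
\]
Therefore $\alpha_k\le\max(1,\lambda_k\int_0^u\alpha_{k+1}\dd v)$. By Lemma \ref{lem:e} and induction, $\alpha_k\le1+B_ku$, where $B_{18}=12.5$ and
\[
B_k=\max\Big\{0,\ C_k+\frac{B_{k+1}}2\Big(1+\frac{\max(C_k,0)}{10}\Big)\Big\}.
\]
This recursion gives $B_{14}<11.6$, $B_{10}<6.2$, $B_6<1.65$, $B_5<.8$, $B_4<.11$ and $B_3=0$. In particular $\alpha_3=1$.

{\it Step 2: the reserves.} Define $S_k(u)=W-f_k-\int_0^u(\alpha_k-1)h_k\dd v$, so that
\begin{equation}\label{eq:psi}
\psi_k=T_k+S_k-S_{k+1}.
\end{equation}
We claim $S_k\ge0$ on $(0,.1]$ for $4\le k\le18$. This is clear for $k=18$. For $6\le k\le17$, the difference $S_k-S_{k+1}$ starts at $f_{k+1}-f_k>0$. It can decrease only when $\psi_k>\kappa_k$, and at such times it is positive, by \eqref{eq:psi} and Proposition \ref{prop:cap}. Thus $S_6\ge S_7\ge\cdots\ge S_{18}\ge0$.

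For $k=4,5$ we use the bound $uh_k\le.22$ on $(0,.1]$. To see it, note that $k!\,h_k$ is the $k$th moment of $\sum_p\xi_pp^{-s}$, for independent standard exponential variables $\xi_p$. By Cauchy--Schwarz,
\[
\zeta(s)\ge h_k+\sum_{j=1}^4(h_{k-j}+h_{k+j})\ge h_k\Big(1+\sum_{j=1}^4\frac{2\,k!}{\sqrt{(k-j)!\,(k+j)!}}\Big)\ge4.9h_k,
\]
while $u\zeta(s)<1.06$. Hence $S_4\ge W-f_4-.11\cdot.22\cdot.1>0$. Similarly $S_5\ge W-f_5-.8\cdot.22\cdot.01>0$ for $u\le.01$. For $u\ge.01$, Proposition \ref{prop:cap} shows that $S_5$ can decrease only while $S_5>S_6\ge0$. This proves the claim.

{\it Step 3: positivity.} Whenever $\psi_k<0$ we have $\psi_k'\ge h_{k+1}-h_k$. So $\psi_k\ge0$ as long as $z_k\le1$. Once $z_k\ge1$, the function $T_k$ is positive and decreasing, and we use \eqref{eq:psi}. For $k\ge6$ it gives $\psi_k\ge T_k>0$. By \eqref{eq:Tlower}, for $k=4,5$ it gives $\psi_k\ge.019-(W-f_6)>0$, and for $k=3$ it gives $\psi_3\ge.04-(f_3-f_4)>0$.

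{\it Step 4: the measures.} For $4\le k\le17$, let $M_k$ have density $\alpha_kh_k$ on $(0,.1]$, an atom of mass $S_k(.1)$ at $.1$, and density $h_k$ beyond. Its mass is $W$, and $w\ge f$ on $\N_k$. The function $\psi$ of Proposition \ref{prop:transfer} equals $\psi_k$ for $u<.1$, and equals $T_k\in[0,\kappa_k]$ for $u>.1$. So that proposition applies.

It remains to define $M_3$. By \eqref{eq:Tlower} and \eqref{eq:tail}, $T_3(.1)>f_3-W>T_3(1)$. So $T_3(u_*)=f_3-W$ for some $u_*\in(.1,1)$. Let $M_3$ have density $h_3$ up to $u_*$, and density $h_4\le h_3$ beyond. Its mass is $W$, and $w\le f$ on $\N_3$. Now $\psi=\psi_3\in[0,\kappa_3]$ for $u<.1$, and $\psi=0$ for $u\ge u_*$. In between, $\psi=T_3-(f_3-W)\ge0$, and by \eqref{eq:J} and Lemma \ref{lem:e},
\[
\psi-uh_4=W-f_4+\int_0^uve_3h_3\dd v\le.0037-.52\cdot1.99\cdot.005+.01\cdot.3\cdot.096<0.
\]
Here $uh_4\le\kappa_3$, since $e_3\le4|c_3|2^{-s}$. So Proposition \ref{prop:transfer} applies for $k=3$ too.
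\end{proof}

\subsection{Levels above 18}
The next two lemmas adapt the von Mangoldt chain of \cite{ABL}. In the first we stop the downward chain at level $18$.

\begin{lemma}\label{lem:down}
Let $w$ be as in Proposition \ref{prop:weights} with $\eta=12.5$. Then $f(A)\le w(\partial_{18}A)$ for any finite primitive $A\subset\N_{\ge19}$.
\end{lemma}

\begin{proof}
From each $m\in\N_{\ge19}$, and for each prime power $p^j\mid m$, send mass $\log p/(m\log^2m)$ to $m/p^i$, where $i=\min(j,\Omega(m)-18)$. The outflow from $m$ is $f(m)$. Since $-\zeta'(s)/\zeta(s)\le1/u$ (see \cite[Lemma 3.2]{ABL}), the inflow to $m$ is
\[
\int_0^\infty um^{-s}\sum_p\frac{\log p}{p^s-1}\dd u\le f(m).
\]
The inflow to $n\in\N_{18}$ is
\[
\int_0^\infty un^{-s}\sum_p\frac{(1+v_p(n))\log p}{p^s-1}\dd u\le\int_0^\infty(1+12.5u)n^{-s}\dd u\le w(n),
\]
because $18\log2<12.5$ and $\int_{.1}^\infty un^{-s}\dd u\le n^{-1.1}/60$.

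Let $D$ be the finite set of proper divisors in $\N_{\ge18}$ of members of $A$. It is disjoint from $A$, and it receives all the outflow from $A$ and from $D\cap\N_{\ge19}$. Summing inflow minus outflow over $D$ gives the lemma.
\end{proof}

In the second we run the chain upwards on odd numbers only, and delay the arrival of the factors of $2$.

\begin{lemma}\label{lem:up}
For any primitive $A\subset\N_{\ge18}$ we have $f(A)\le1$.
\end{lemma}

\begin{proof}
Take a Poisson process of pairs $(q,v)$, with $q$ an odd prime power and $v>0$, of intensity $\Lambda(q)q^{-1-v}\dd v$. Let $Z_u$ be the product of the $q$ over all points with $v>u$. By the Euler product, $Z_u$ takes each odd value $m$ with probability $m^{-s}/\zeta_o(s)$. Put
\[
(\sigma_0,\ldots,\sigma_4)=(0,\,1.6,\,3,\,4.2,\,5.2),\qquad\sigma_{j+1}=\sigma_j+\log2\quad(j\ge4),
\]
and $Q_j(u)=2^{-j}e^{-\sigma_ju}$. With $U$ independent and uniform on $(0,1)$, let $V_u=\max\{j:U\le Q_j(u)\}$. The numbers $2^{V_u}Z_u$ form a divisibility chain, which meets $A$ at most once. So it suffices to show that each $n\in\N_{\ge18}$ lies on this chain with probability $\nu(n)\ge f(n)$.

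Write $n=2^jm$ with $m$ odd, and put $t=\log m$, $y=j\log2$ and $N=t+y$. As $u$ decreases, the chain enters $n$ through a jump of either $Z_u$ or $V_u$. Hence
\[
\nu(n)=\int_0^\infty\frac{m^{-s}}{\zeta_o(s)}\big(t(Q_j-Q_{j+1})+\sigma_jQ_j\big)\dd u.
\]
Let $X=t+\sigma_j$ and $Y=\sigma_{j+1}+\beta$, and set $a=\sigma_j-y+2.65$ and $b=2Y-y$. Since $\Omega(n)\ge18$, we have $N\ge\max(12.47,\ 19.775-.585y)$ and $X\ge14.9$. By \eqref{eq:zetaodd},
\[
n\nu(n)\ge\frac{2X}{(X+\beta)^2}-\frac t{(t+Y)^2}\ge\frac2{N+a}-\frac1{N+b+Y^2/N}.
\]
This is at least $1/N$ provided
\[
F:=(b-2a)N+Y^2(1-a/N)-ab\ge0.
\]
In all cases $b>2a$, so $F$ increases with $N$. For $j=0,\ldots,4$, its values at $N=19.775-.585y$ exceed $.6$, $1.1$, $1.9$, $3.7$, $3.6$ respectively. For $j\ge5$ we have $y>3.4$, and
\[
F\ge(y-1.38)(19.775-.585y)+.59(y+4.39)^2-5.08(y+8.79)\ge20y-61>0.\qedhere
\]
\end{proof}

\section{Deduction of Theorems \ref{thm:main}, \ref{thm:chains}, \ref{thm:BM}}

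\begin{proof}[Proof of Theorem \ref{thm:BM}]
We may assume $A$ is finite. Write $A=A'\cup A''$, where $A''=A\cap\N_{\ge19}$ and $A'=A\setminus A''$.

For (ii), take $w$ from Proposition \ref{prop:weights} with $\eta=0$, so that $w=f$ on $\N_{18}$. Lemma \ref{lem:shift} gives $f(A')\le w(A')\le f(\nabla_{18}A')$. The union $\nabla_{18}A'\cup A''$ is disjoint and primitive, so $f(A)\le1$ by Lemma \ref{lem:up}.

For (i), take $\eta=12.5$, and redefine $w=f$ on $\N_1\cup\N_2\cup\N_3$. On $\N_3$ this only increases $w$. We check the hypothesis of Lemma \ref{lem:shift} for $j=1,2$. Let each $m\in\N_{j+1}$ distribute its mass $f(m)$ by sending $v_p(m)\log p/(m\log^2m)$ to $m/p$. Then $n\in\N_j$ receives
\[
\int_0^\infty un^{-s}\sum_p(1+v_p(n))g_p\dd u.
\]
This is at most $f(n)$ provided $d\ge2\max_pg_p$. For $u\le1$ that follows from the table and monotonicity, on the three intervals cut out by $.3$ and $.5$. For $u\ge1$ it follows from $u(\sum_pg_p+2g_2)\le.85\,u2^{1-u}<1$.

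Thus Lemma \ref{lem:shift} applies on all levels from $1$ to $18$. The union $A'\cup\partial_{18}A''$ is disjoint and primitive, so with Lemma \ref{lem:down} we get
\[
f(A)\le w(A'\cup\partial_{18}A'')\le w(\partial_kA)=f(\partial_kA).
\]
Finally, the sets $\N_j$ with $j\ge k$ show that the supremum is at least $\max(f_k,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
For $k\le r$, let $A^k$ be the set of $a\in A$ for which the longest chain in $A$ ending at $a$ has $k$ elements. These sets partition $A$. Each $A^k$ is primitive and lies in $\N_{\ge k}$, so $f(A^k)\le\max(f_k,1)$ by Theorem \ref{thm:BM}. For $r\le3$ equality holds for $\N_1\cup\cdots\cup\N_r$. For $r>3$ the bound is approached by adjoining $r-3$ high levels to $\N_1\cup\N_2\cup\N_3$.
\end{proof}

For Theorem \ref{thm:main} we need one more estimate. As in \cite{EZ,LP,L}, we split according to the least prime factor.

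\begin{lemma}\label{lem:semi}
For any set of primes $\cQ$ we have $\theta f(\N_2(\cQ))\le f(\cQ)$.
\end{lemma}

\begin{proof}
Let $r_p=\sum_{q\ge p}f(pq)/f(p)$, where $q$ runs over primes. We claim that
\begin{equation}\label{eq:rp}
.41<r_p<.6995<1/\theta\qquad(p>2).
\end{equation}
Let $E(x)=\sum_{q<x}1/q-\log\log x-B$, where $B=.261497\cdots$ is Mertens' constant. Rosser and Schoenfeld \cite[Theorems 5 and 20]{RS} give $0\le E(x)\le2/(\sqrt x\log x)$ for $1<x\le10^8$, and $|E(x)|\le1/(2\log^2x)$ for $x>286$. For any $y\ge p$, partial summation yields
\[
r_p=\sum_{p\le q<y}\frac{\log p}{q\log pq}+\log\Big(1+\frac{\log p}{\log y}\Big)-\frac{E(y)\log p}{\log py}+R,\qquad R=\int_y^\infty\frac{E(x)\log p}{x\log^2px}\dd x.
\]
Since $\log^2px\ge4\log p\log x$, the stated bounds give
\[
-.0002\le R\le\frac1{\sqrt y\,\log y\,(\log y+2)}+.0002.
\]
With $y=p$ we get $r_p\ge\log2-.28-.0002>.41$, using $E(3)<.15$ when $p=3$. The same choice gives $r_p<\log2+.0061<.6995$ for $p\ge53$. For $3\le p\le47$, evaluating the upper bound with $y=\max(p,19)$ gives $r_p<.695$. This proves \eqref{eq:rp}.

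If $2\notin\cQ$, then $f(\N_2(\cQ))\le\sum_{p\in\cQ}r_pf(p)\le f(\cQ)/\theta$. If $2\in\cQ$, then every $p\notin\cQ$ is odd, so $f(2p)>.3f(p)$. Hence
\[
f_2-f(\N_2(\cQ))\ge\sum_{p\notin\cQ}\big(r_pf(p)+f(2p)\big)\ge.71\sum_{p\notin\cQ}f(p)\ge\frac{f_1-f(\cQ)}\theta.
\]
As $f_2=f_1/\theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cQ=\cP\setminus A$. By primitivity, the composite members of $A$ have all their prime factors in $\cQ$. So Theorem \ref{thm:BM} with $k=2$ and Lemma \ref{lem:semi} give
\[
\theta f(A\setminus\cP)\le\theta f(\N_2(\cQ))\le f(\cQ)=f(\cP)-f(A\cap\cP).\qedhere
\]
\end{proof}

\section{Closing remarks}

Theorem \ref{thm:main} may be written as $f(A\cap\N_1)/f_1+f(A\cap\N_{\ge2})/f_2\le1$. It is natural to ask for each level to be normalized separately, as in the LYM inequality.

\begin{conjecture}\label{conj:LYM}
For any primitive set $A$, we have $\sum_{k\ge1}f(A\cap\N_k)/f_k\le1$.
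\end{conjecture}

We have not been able to prove this. It asks for the hypothesis of Lemma \ref{lem:shift} with $w=f/f_k$ on $\N_k$, and Lemma \ref{lem:semi} supplies the first step. Proposition \ref{prop:transfer} cannot supply the steps $2\le k\le5$, since there $f_k>f_{k+1}$ and the queue is too long as $u\to0$.

For $k\ge4$ we have also treated only the full set of primes. It would be interesting to know whether $f(A(\cQ))\le\sup_{j\ge k}f(\N_j(\cQ))$ for every $\cQ$, every $k$, and every primitive $A\subset\N_{\ge k}$. This holds when $2\notin\cQ$ by \cite{ABL}, and when $k\le3$ or $\cQ=\cP$ by Theorem \ref{thm:BM}.

\begin{thebibliography}{99}

\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang, T. Tao, {\it Primitive sets and von Mangoldt chains: Erd\H os Problem \#1196 and beyond}, arXiv:2605.00301.

\bibitem{BM} W. D. Banks, G. Martin, {\it Optimal primitive sets with restricted primes}, Integers {\bf13} (2013), \#A69.

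\bibitem{BKK} J. Bayless, P. Kinlaw, D. Klyve, {\it Sums over primitive sets with a fixed number of prime factors}, Math. Comp. {\bf88} (2019), 3063--3077.

\bibitem{Erdos} P. Erd\H os, {\it Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. {\bf10} (1935), 126--128.

\bibitem{EZ} P. Erd\H os, Z. Zhang, {\it Upper bound of $\sum1/(a_i\log a_i)$ for primitive sequences}, Proc. Amer. Math. Soc. {\bf117} (1993), 891--895.

\bibitem{GLW} O. Gorodetsky, J. D. Lichtman, M. D. Wong, {\it On Erd\H os sums of almost primes}, C. R. Math. {\bf362} (2024), 1571--1596.

\bibitem{Harper} L. H. Harper, {\it The morphology of partially ordered sets}, J. Combin. Theory Ser. A {\bf17} (1974), 44--58.

\bibitem{HK} W. N. Hsieh, D. J. Kleitman, {\it Normalized matching in direct products of partial orders}, Stud. Appl. Math. {\bf52} (1973), 285--289.

\bibitem{Lalmost} J. D. Lichtman, {\it Almost primes and the Banks--Martin conjecture}, J. Number Theory {\bf211} (2020), 513--529.

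\bibitem{L} J. D. Lichtman, {\it A proof of the Erd\H os primitive set conjecture}, Forum Math. Pi {\bf11} (2023), e18.

\bibitem{LP} J. D. Lichtman, C. Pomerance, {\it The Erd\H os conjecture for primitive sets}, Proc. Amer. Math. Soc. Ser. B {\bf6} (2019), 1--14.

\bibitem{Padhi} J. S. Padhi, {\it Monotonicity of Erd\H os sums}, arXiv:2611.11418.

\bibitem{RS} J. B. Rosser, L. Schoenfeld, {\it Approximate formulas for some functions of prime numbers}, Illinois J. Math. {\bf6} (1962), 64--94.

\end{thebibliography}

\end{document}
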